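\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thmm}{Theorem}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{cProof}{Proof of Claim}

\newcommand{\N}{\mathrm{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\textbf{Removing matchings and the exact size of equimatchable graphs on surfaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is equimatchable if all its maximal matchings have the same size. Eiben and Kotrb\v{c}\'ik showed that a minimal matching isolating a vertex of a $2$-connected factor-critical equimatchable graph leaves at most one further component. We prove that if $d\ge 1$ and every maximal matching of a $(d+1)$-connected graph misses at most $d$ vertices, then removing the vertices of any matching leaves at most $2d$ components. Both $d+1$ and $2d$ are best possible for every $d$. We then determine, for every surface, the maximum number of vertices of an embeddable $2$-connected factor-critical equimatchable graph. It is the largest odd integer not exceeding $8+\sqrt{16\eps+1}$, where $\eps$ is the Euler genus. For $3$-connected graphs it is the largest odd integer not exceeding $7+\sqrt{12\eps}$, apart from explicit exceptions which we also settle. These maxima were previously known only up to a constant factor. Finally, we solve a problem of Eiben and Kotrb\v{c}\'ik by constructing infinitely many $3$-connected bipartite equimatchable graphs of any positive genus.
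\end{abstract}

\section{Introduction}
A graph is equimatchable if all its maximal matchings have the same number of edges. The study of these graphs goes back to a question of Gr\"unbaum \cite{grunbaum}. Sumner \cite{sumner} showed that the connected ones with a perfect matching are $K_{2n}$ and $K_{n,n}$, and Lesk, Plummer, and Pulleyblank \cite{LPP} described the others through the Gallai--Edmonds decomposition. That decomposition is trivial for factor-critical graphs, which were treated by Favaron \cite{favaron} when they have a cut of size one or two. Extending a lemma on planar graphs from \cite{KPS}, Eiben and Kotrb\v{c}\'ik \cite{EK} proved the following. If $G$ is $2$-connected, factor-critical, and equimatchable, and $M$ is a minimal matching isolating a vertex $v$, then $G\setminus(V(M)\cup\{v\})$ is $K_{2n}$ or $K_{n,n}$. In \cite{EK2} they deduced a version for arbitrary matchings of the same graphs and applied it to minimum cuts. Later work characterised equimatchable graphs that are claw-free \cite{AAEGS}, triangle-free \cite{BGO}, or regular of even degree \cite{ZZDLM}.

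Let $\rho(G)$ be the largest number of vertices missed by a maximal matching of $G$; the complexity of this parameter is studied in \cite{DEHMS}. A factor-critical graph is equimatchable exactly when $\rho(G)=1$. The theorem of \cite{EK} is thus contained in the case $d=1$ of our first result.

\begin{thmm}
Let $d\ge1$, let $G$ be a $(d+1)$-connected graph with $\rho(G)\le d$, and let $M$ be any matching of $G$. Then $G\setminus V(M)$ has at most $2d$ components. If $M$ isolates $d$ vertices, then each of the other, at most $d$, components is $K_{2n}$ or $K_{n,n}$ for some $n$.
\end{thmm}

The bound $2d$ is attained by graphs of arbitrarily high connectivity, and no bound holds for $d$-connected graphs. Theorem~\ref{thm:main} is a more general form that applies to all connected graphs.

The motivation for the theorem of \cite{EK} comes from embeddings. Let $m_k(S)$ be the maximum number of vertices of a $k$-connected factor-critical equimatchable graph embeddable in a surface $S$. For the orientable surface $S_g$ of genus $g$, Kawarabayashi and Plummer \cite{KP} proved that $m_3(S_g)=O(g^{3/2})$. It is shown in \cite{EK} that
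$$4\sqrt{2g}+1\le m_2(S_g)\le(2\sqrt7+2+o(1))\sqrt g,$$
with similar bounds for nonorientable surfaces. We know of no later improvement. Our second result gives both functions exactly.

\begin{thmm}
Let $S$ be a surface of Euler genus $\eps$. Then $m_2(S)$ is the largest odd integer not exceeding $8+\sqrt{16\eps+1}$. Moreover, $m_3(S)$ is the largest odd integer not exceeding $7+\sqrt{12\eps}$, except that $m_3(S_0)=9$ and that $m_3(S_g)=5+\sqrt{24g}$ when $g$ is six times an odd square.
\end{thmm}

For instance, $m_2$ equals $9$, $11$, and $13$ for the sphere, the projective plane, and the torus, where the upper bounds of \cite{EK} are $17$, $19$, and $21$. The value $m_3(S_0)$ also follows from the list of planar graphs in \cite{KPS}. The graphs attaining $m_2(S)$ are those constructed in \cite{EK}, with a better choice of parameters, so our contribution lies mainly in the upper bounds.

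As for the methods, we replace the local exchanges of \cite{EK} by the Gallai--Edmonds decomposition of an auxiliary graph that records the parities of the components. For graphs with a $2$-cut the bound on the genus follows the lines of Favaron's description. For $3$-connected graphs we start from the known fact that no independent triple is the complement of a matching (see \cite{DE}) and examine the resulting Tutte set.

Section 2 fixes the notation and lists the results that we quote. Section 3 proves the first theorem and its sharpness. Section 4 proves the second theorem, bounds the size of embeddable graphs for general $d$, and solves the problem on bipartite graphs posed in \cite{EK}.

\section{Preliminaries}
Graphs are finite and simple. We write $V(M)$ for the set of vertices covered by a matching $M$, $\N(v)$ for the neighbourhood of $v$, and $o(G)$ for the number of odd components of $G$. A matching $M$ \emph{isolates} $v$ if $\{v\}$ is a component of $G\setminus V(M)$. A graph $G$ is \emph{factor-critical} if $G-v$ has a perfect matching for each vertex $v$. Such a graph has odd order, and choosing $v$ in $Z$ shows that
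\begin{equation}\label{eq:fc}
o(G\setminus Z)\le |Z|-1\quad\textrm{for every nonempty } Z\subseteq V(G).
\end{equation}
Every Hamiltonian graph of odd order is factor-critical. By \cite{sumner}, a connected graph with $\rho=0$ is $K_{2n}$ or $K_{n,n}$.

\begin{prop}\label{prop:basic}
Let $G$ be a graph.\\
i) If $N$ is a matching and $Z\subseteq V(G)\setminus V(N)$, then $o(G\setminus(V(N)\cup Z))-|Z|\le\rho(G)$.\\
ii) If $G$ is $k$-connected and both $R$ and $V(G)\setminus R$ have at least $k$ vertices, then these two sets are joined by $k$ independent edges.
\end{prop}
\begin{proof}
For i), extend $N$ to a maximal matching. Each of the odd components contains a vertex that is missed or matched to $Z$. If ii) failed, K\"onig's theorem would give a cut with fewer than $k$ vertices.
\end{proof}

We need two forms of the Gallai--Edmonds theorem, see \cite[Section 3.2]{LP} and \cite[Theorem 2.2.3]{diestel}.

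\begin{theorem}\label{thm:GE}
Let $H$ be a graph.\\
i) There is a set $X\subseteq V(H)$ such that the odd components of $H\setminus X$ are factor-critical, the even ones have perfect matchings, each vertex of $X$ has neighbours in at least two components of $H\setminus X$, and a maximum matching of $H$ misses exactly $o(H\setminus X)-|X|$ vertices.\\
ii) If $H$ has no perfect matching, then there is a set $X$ such that $H\setminus X$ has more than $|X|$ components, all of them factor-critical.
\end{theorem}

Surfaces are closed and connected; see \cite{MT} for background. The \emph{Euler genus} $\eps(S)=2-\chi(S)$ equals $2g$ for the orientable surface $S_g$ and $h$ for the nonorientable surface $N_h$. It is additive under connected sums. Embeddings are not required to be cellular. We denote by $\gamma(G)$ the orientable genus of $G$ and by $\eps(G)$ the least Euler genus of a surface in which $G$ embeds. Neither increases when passing to a minor, and an embedding of a connected graph attaining $\eps(G)$ is cellular. If $G$ has $n\ge3$ vertices, Euler's formula gives
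\begin{equation}\label{eq:euler}
\eps(G)\ge \tfrac13|E(G)|-n+2,\qquad\textrm{and}\qquad \eps(G)\ge \tfrac12|E(G)|-n+2\ \textrm{ if $G$ is bipartite.}
\end{equation}

\begin{theorem}[Ringel, Ringel and Youngs; see {\cite[Section 4.4]{MT}}]\label{thm:RY}
For $a,b\ge2$ the graph $K_{a,b}$ embeds in $S$ if and only if $\eps(S)\ge(a-2)(b-2)/2$. For $p\ge3$ the graph $K_p$ embeds in $S$ if and only if $\eps(S)\ge(p-3)(p-4)/6$, except that $K_7$ does not embed in $N_2$.
\end{theorem}

We also quote two results on colourings. A triangle-free graph on $n$ vertices that is not bipartite has at most $(n-1)^2/4+1$ edges \cite{erdos}. A graph embeddable in the projective plane is $5$-colourable unless it contains $K_6$ \cite{AH}.

The next proposition is a standard variant of the additivity of genus \cite{BHKY}. Here $G/B$ arises from $G$ by contracting $B$ to a vertex.

\begin{prop}\label{prop:contract}
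If $B$ is a connected induced subgraph of $G$, then $\eps(G)\ge\eps(B)+\eps(G/B)$ and $\gamma(G)\ge\gamma(B)+\gamma(G/B)$. In particular, $\eps(G)\ge\eps(H_1)+\eps(H_2)$ and $\gamma(G)\ge\gamma(H_1)+\gamma(H_2)$ for disjoint connected subgraphs $H_1,H_2$ of $G$.
\end{prop}
\begin{proof}
Embed $G$ in a surface $S$ and let $\Delta$ be a thin regular neighbourhood of $B$, with $f$ boundary circles. Capping these circles by discs gives a surface $S'$ containing $B$. Replacing $\Delta$ in $S$ by a sphere with $f$ holes gives a surface $S''$, and comparing characteristics yields $\eps(S)=\eps(S')+\eps(S'')$. If $S$ is orientable, then so is $S'$, and we glue so that $S''$ is orientable too. The sphere with holes can be cut open to a disc, so the edges leaving $B$ can be continued in it to a common new vertex without crossings. Hence $G/B$ embeds in $S''$.
\end{proof}

\section{Components left by a matching}
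In this section we show that more than $2d$ components can only be caused by a small cut. The cliques with an extra vertex used in the proof are the usual device for expressing parity conditions by perfect matchings, compare \cite[Chapter 10]{LP}.

\begin{theorem}\label{thm:main}
Let $d\ge1$, let $G$ be a connected graph with $\rho(G)\le d$, and let $M$ be a matching of $G$. If $G\setminus V(M)$ has $2d+s$ components, where $s\ge1$, then there is a set $Y$ of vertices with $1\le|Y|\le d$ such that $G\setminus Y$ has at least $|Y|+s$ components.
\end{theorem}

\begin{proof}
Let $C_1,\dots,C_t$ be the vertex sets of the components of $G\setminus V(M)$, so $t=2d+s$. Form $H$ from $G$ by adding new vertices $z_1,\dots,z_t$ and turning each set $C_i\cup\{z_i\}$ into a clique. An edge of $H$ with an end in $V(M)$ is an edge of $G$, and every other edge lies in one of these cliques.

Let $X$ be given by Theorem~\ref{thm:GE}~i) for $H$. No $z_i$ lies in $X$, because its neighbours form a clique. Call an odd component of $H\setminus X$ \emph{bare} if it consists of a single $z_i$, \emph{inner} if it contains no $z_i$, and \emph{mixed} otherwise. A mixed component contains both some $z_i$ and a vertex of $G$. Let $p_0$, $q$, and $p_1$ be the numbers of bare, inner, and mixed components, respectively, and put $r=|X|-q$. Note that $p_0+p_1\le t$. The proof rests on three claims.

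\begin{claim}\label{cl:r}
$r\ge p_0$.
\end{claim}
\begin{cProof}
An inner component is an odd subset of $V(M)$, so $M$ matches one of its vertices to $X$. Thus $|X\cap V(M)|\ge q$. If $\{z_i\}$ is bare, then $C_i\subseteq X$. Thus $|X\setminus V(M)|\ge p_0$.
\end{cProof}

\begin{claim}\label{cl:first}
$d\ge t-p_0-p_1+r$.
\end{claim}
\begin{cProof}
Augmenting $M$ repeatedly, we obtain a maximum matching $M'$ of $H$ covering $V(M)$. It misses $p_0+p_1-r$ vertices, so it covers all of $C_i\cup\{z_i\}$ for at least $t-p_0-p_1+r$ indices $i$. Let $N$ consist of the edges of $M'$ with an end in $V(M)$; this is a matching of $G$. For each of the above indices, $M'\setminus N$ matches $(C_i\setminus V(N))\cup\{z_i\}$ perfectly within itself. Hence $C_i\setminus V(N)$ has odd size and contains an odd component of $G\setminus V(N)$. Now apply Proposition~\ref{prop:basic}~i).
\end{cProof}

Let $J$ be a largest matching of $G$ whose edges join $X$ to distinct mixed components, and let $j=|J|$.

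\begin{claim}\label{cl:second}
$d\ge t-p_0-p_1+2j-r$.
\end{claim}
\begin{cProof}
Choose a perfect matching of each even component of $H\setminus X$. For a mixed component $K$ choose a perfect matching of $K\setminus V(J)$ if $J$ meets $K$, and otherwise a perfect matching of $K-z_i$ for some $z_i$ in $K$. Let $M'$ be the union of these matchings with $J$. Let $N$ consist of $J$ and the edges of $M'$ with an end in $V(M)$. Then $N$ is a matching of $G$. Put $Z=X\setminus V(J)$ and $G'=G\setminus(V(N)\cup Z)$.

The vertices of $V(M)$ remaining in $G'$ are exactly those of the inner components, and they form $q$ odd components of $G'$. Consequently each set $R_i=C_i\cap V(G')$ is a union of components of $G'$. If $M'$ covers $z_i$, then $M'\setminus N$ matches $R_i\cup\{z_i\}$ perfectly within itself, so $|R_i|$ is odd. This happens for $t-p_0-(p_1-j)$ indices $i$. Proposition~\ref{prop:basic}~i) gives $d\ge q+(t-p_0-p_1+j)-(|X|-j)$, as claimed.
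\end{cProof}

Adding the inequalities of Claims~\ref{cl:first} and~\ref{cl:second} we get
\begin{equation}\label{eq:avg}
d\ge t-p_0-p_1+j.
\end{equation}
In particular $j\le d$. Claims~\ref{cl:r} and~\ref{cl:first} give $p_0\le r\le d$, so (\ref{eq:avg}) also yields $p_1-j\ge t-2d=s$. By the deficiency form of Hall's theorem there is a family $\mathcal F$ of mixed components with $|\mathcal F|-|Y|=p_1-j$, where $Y$ is the set of vertices of $X$ adjacent in $G$ to a member of $\mathcal F$. As $|\mathcal F|\le p_1$, we have $|Y|\le j\le d$. The vertices of $G$ in any member of $\mathcal F$ form a nonempty union of components of $G\setminus Y$. Therefore $G\setminus Y$ has at least $|\mathcal F|\ge|Y|+s$ components.

If $Y$ were empty, a member of $\mathcal F$ would contain the whole connected graph $G$. Then $X=\emptyset$, $p_0=0$, and $p_1=1$, and (\ref{eq:avg}) would give $t\le d+1\le2d$, a contradiction.
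\end{proof}

A connected graph is \emph{$1$-tough} if removing a nonempty set $Y$ of vertices never leaves more than $|Y|$ components.

\begin{cor}\label{cor:main}
Let $d\ge1$, let $G$ be a $(d+1)$-connected or $1$-tough graph with $\rho(G)\le d$, and let $M$ be a matching of $G$. Then $G\setminus V(M)$ has at most $2d$ components. If $d$ of them are odd, then each of the others is $K_{2n}$ or $K_{n,n}$ for some $n$.
\end{cor}
\begin{proof}
The set $Y$ of Theorem~\ref{thm:main} cannot exist. If $d$ components are odd, a maximal matching containing $M$ misses a vertex in each of them, and hence no other vertex. So the remaining components have $\rho=0$, and \cite{sumner} applies.
\end{proof}

Neither the bound nor the connectivity in the corollary can be lowered.

\begin{prop}
For all positive integers $d$ and $k$ there is a $k$-connected graph with $\rho=d$ and a matching that isolates $d$ vertices and leaves $2d$ components. There are also $d$-connected graphs with $\rho=d$ in which a matching isolating $d$ vertices leaves arbitrarily many components.
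\end{prop}
\begin{proof}
Take disjoint independent sets $A$, $B$, $D$ of sizes $k$, $k$, $d$, and a further set $F$ of $2d$ vertices spanning $d$ independent edges. Add all edges between $A$ and $B\cup D$ and all edges between $F$ and $B$. This graph is $k$-connected. A perfect matching between $A$ and $B$ isolates the vertices of $D$ and leaves $2d$ components.

Suppose that a maximal matching uses $e$ edges inside $F$ and misses $a$ vertices of $A\cup F$ and $b$ vertices of $B\cup D$. Then $a-b=d-2e$. If $b=0$, it misses $a\le d$ vertices. If $b>0$, it covers $A$, so $a\le d-e$ and $a+b=2a-d+2e\le d$. Hence $\rho=d$.

For the second assertion join $K_d$ completely to $t\ge d$ disjoint copies of $K_2$. A maximal matching missing a vertex of $K_d$ misses nothing else. Otherwise each missed vertex shares its copy of $K_2$ with a vertex matched to $K_d$. Thus $\rho\le d$. Matching $K_d$ into $d$ different copies isolates $d$ vertices and leaves $t$ components.
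\end{proof}

\section{Maximum size of equimatchable graphs on surfaces}
We first construct the extremal graphs and then prove the corresponding upper bounds. Both constructions join a graph embedded in $S'$ to a graph embedded in $S''$. Two consecutive edges at a vertex form a path along a face. If we choose such a path in each graph, a tube between the two faces can carry independent edges pairing two, or all three, vertices of one path with as many vertices of the other. The result is embedded in the connected sum of $S'$ and $S''$.

\begin{lem}\label{lem:low2}
If $n\ge9$ is odd and $(n-7)(n-9)\le16\eps(S)$, then some $2$-connected factor-critical equimatchable graph with $n$ vertices embeds in $S$.
\end{lem}
\begin{proof}
For $x,y\ge2$, join two adjacent vertices of $K_{x,x}$ by two independent edges to the larger side of $K_{y,y+1}$. This graph is $2$-connected, and it is factor-critical and equimatchable by \cite[Lemma 8]{EK}. Whenever $2x+2y+1=n$, we have
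\begin{equation}\label{eq:identity}
\frac{(x-2)^2}{2}+\frac{(y-1)(y-2)}{2}=\frac{(n-7)(n-9)}{16}+\frac{(x-y)(x-y-1)}{4}.
\end{equation}
As $x$ runs through the even integers, $x-y$ runs through a residue class modulo $4$. So we can take $x$ even with $-1\le x-y\le2$, and then $x,y\ge2$. The left side of (\ref{eq:identity}) is now an integer not exceeding $\eps(S)+1/2$, hence not exceeding $\eps(S)$. Since $(x-2)^2/2$ is even, $S$ is a connected sum of a surface of this Euler genus and a surface of Euler genus at least $(y-1)(y-2)/2$. By Theorem~\ref{thm:RY} these contain $K_{x,x}$ and $K_{y,y+1}$, and we add the two edges along a tube.
\end{proof}

\begin{lem}\label{lem:low3}
Let $n\ge9$ be odd and $(n-7)^2\le12\eps(S)$, with strict inequality if $S$ is orientable and $n\equiv19\pmod{24}$. Then some $3$-connected factor-critical equimatchable graph with $n$ vertices embeds in $S$. For $n=9$ there is even a planar one.
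\end{lem}
\begin{proof}
Join $K_p$ and $K_q$ by three independent edges, where $p+q=n$ and $p,q\ge4$. The result is $3$-connected and Hamiltonian, and has no three independent vertices. It is therefore factor-critical and equimatchable. It remains to embed the two cliques in surfaces whose connected sum is $S$. Put $m=(n-1)/2$ and $f(p)=(p-3)(p-4)$. Then
$$f(m)+f(m+1)=\tfrac12(n-7)^2\qquad\textrm{and}\qquad f(m-1)+f(m+2)=\tfrac12(n-7)^2+4.$$

If $S=N_h$, we use $K_m$ and $K_{m+1}$. One of $f(m)$ and $f(m+1)$ is divisible by $6$, so $\lceil f(m)/6\rceil+\lceil f(m+1)/6\rceil=\lceil(n-7)^2/12\rceil\le h$ and Theorem~\ref{thm:RY} applies. When one clique is $K_7$ we have $h\ge3$, and we put $K_7$ in the torus and the other clique in $N_{h-2}$.

Let $S=S_g$. For $p\equiv0,1,\dots,11\pmod{12}$ the residues of $f(p)$ modulo $12$ are
$$0,\ 6,\ 2,\ 0,\ 0,\ 2,\ 6,\ 0,\ 8,\ 6,\ 6,\ 8.$$
Thus $\gamma(K_m)+\gamma(K_{m+1})=\lceil(n-7)^2/24\rceil\le g$ unless $m\equiv1,5,9\pmod{12}$. For $m\equiv1,5$ we have instead $\gamma(K_{m-1})+\gamma(K_{m+2})=(n-7)^2/24+1/3=\lceil(n-7)^2/24\rceil$. For $m\equiv9$, that is, for $n\equiv19\pmod{24}$, we have
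\begin{equation}\label{eq:exception}
\gamma(K_m)+\gamma(K_{m+1})=(n-7)^2/24+1,
\end{equation}
which is at most $g$ by the strict inequality.

For the planar example, add to the cube a vertex adjacent to the four vertices of a face. This graph is $3$-connected and Hamiltonian. Two nonadjacent vertices from different colour classes of the cube are antipodal, and they dominate the whole graph. Hence every independent set $I$ avoids one colour class. If $|I|\ge3$, this class is an independent set of four among at most six remaining vertices, so no matching misses exactly $I$. Thus $\rho=1$.
\end{proof}

The next three lemmas give the upper bounds. The description of $A$ and $B$ in the first proof is essentially due to Favaron \cite[Theorem 2.2]{favaron}; we derive what we need from Corollary~\ref{cor:main}.

\begin{lem}\label{lem:cut}
If a $2$-connected factor-critical equimatchable graph $G$ with $n\ge11$ vertices has a $2$-cut, then $\eps(G)\ge(n-7)(n-9)/16$.
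\end{lem}
\begin{proof}
If $G$ contains $K_{m,m}$ with $2m=n-5$, then $\eps(G)\ge(n-9)^2/8\ge(n-7)(n-9)/16$. So assume that it does not.

Let $\{s_1,s_2\}$ be a cut. By (\ref{eq:fc}) and parity, its removal leaves exactly one odd component $B$. There is only one even component $A$, since matching $s_1$ and $s_2$ into different even components would leave three odd components. Proposition~\ref{prop:basic}~ii) gives independent edges $s_1a_1$ and $s_2a_2$ with $a_1,a_2$ in $A$. By Corollary~\ref{cor:main} with $d=1$, the graph $A\setminus\{a_1,a_2\}$ is $K_{2m}$ or $K_{m,m}$ for some $m\ge0$. By our assumption $B$ is not a single vertex. Let $A$ have $2a$ vertices and $B$ have $2b+1$, where $a,b\ge1$, and take independent edges $s_1b_1$ and $s_2b_2$ with $b_1,b_2$ in $B$.

Corollary~\ref{cor:main} for $\{s_1b_1,s_2b_2\}$ shows that $A$ is $K_{2a}$ or $K_{a,a}$. As $A\setminus\{a_1,a_2\}$ has a perfect matching, $A$ has a spanning $K_{a,a}$ with sides $A_1\ni a_1$ and $A_2\ni a_2$. The matching $\{s_ib_i,s_{3-i}a_{3-i}\}$ leaves at most two components, which must be $A-a_{3-i}$ and $B-b_i$. So $B-b_i$ is $K_{2b}$ or $K_{b,b}$ for $i=1,2$.

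It follows that $B$ has a spanning $K_{b,b+1}$. Indeed, if both graphs $B-b_i$ are complete, then $B$ lacks at most the edge $b_1b_2$. Otherwise, say, $B-b_1=K_{b,b}$ with $b\ge2$. Its side $Q$ not containing $b_2$ is an independent set of size $b$ in $B-b_2$. Hence $B-b_2$ is $K_{b,b}$ with side $Q$, and $b_1$ is adjacent to all of $Q$. Let $B^+$ be the larger side of the spanning $K_{b,b+1}$.

Each $s_i$ is adjacent to all of $A_i$ or to all of $B^+$. Otherwise choose non-neighbours $u\in A_i$ and $w\in B^+$ of $s_i$. The edge $s_{3-i}a_{3-i}$ and perfect matchings of $A\setminus\{u,a_{3-i}\}$ and $B-w$ then miss exactly the independent set $\{s_i,u,w\}$, contrary to $\rho(G)=1$.

If both $s_i$ are adjacent to all of $B^+$, then $G$ contains disjoint copies of $K_{a,a}$ and $K_{b+1,b+2}$. If exactly one is, then $G$ contains disjoint copies of $K_{b+1,b+1}$ and $K_{a,a+1}$. If neither is, then $A$, $s_1$, and $s_2$ span a copy of $K_{a+1,a+1}$ with the edge $s_1s_2$ removed. In this case $G/B$ has a $K_{a+1,a+1}$ minor, while $B$ contains $K_{b,b+1}$. In all three cases Proposition~\ref{prop:contract} gives
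$$\eps(G)\ge\eps(K_{x,x})+\eps(K_{y,y+1})$$
for some positive $x,y$ with $2x+2y+1=n$ and $K_{y,y+1}\subseteq G$. Our assumption excludes $x=1$. Hence $\eps(G)$ is at least the left side of (\ref{eq:identity}), whose second term vanishes if $y=1$. Since $(x-y)(x-y-1)\ge0$, the lemma follows.
\end{proof}

Graphs like those in Case 1 of the next proof also occur in \cite{EK2} and \cite{AAEGS}.

\begin{lem}\label{lem:triple}
If a $3$-connected factor-critical equimatchable graph $G$ with $n\ge11$ vertices has three independent vertices, then $\eps(G)>(n-7)^2/12$.
\end{lem}
\begin{proof}
Call a set $Y\subseteq V(G)$ a \emph{frame} if it contains three independent vertices and $G\setminus Y$ has exactly $|Y|-1$ components, all factor-critical. A frame exists. Indeed, if $I$ is an independent triple, then $G\setminus I$ has even order and no perfect matching. For the set $X$ given by Theorem~\ref{thm:GE}~ii), the graph $G\setminus(I\cup X)$ has at least $|X|+2$ components by parity, and at most that many by (\ref{eq:fc}).

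Let $Y$ be any frame and $k=|Y|$. We call the components of $G\setminus Y$ \emph{parts}. A part is \emph{large} if it has at least three vertices. Every vertex $y\in Y$ has a neighbour outside $Y$, by (\ref{eq:fc}) applied to $Y\setminus\{y\}$. A vertex $w$ is \emph{exceptional} if $\{w\}$ is a part and $w$ is the only neighbour outside $Y$ of some $y\in Y$. Such a vertex $y$ has at least two neighbours in $Y$.

\begin{claim}\label{cl:four}
No matching covers exactly four vertices of $Y$ and an even number of vertices of every part.
\end{claim}
\begin{cProof}
Removing its vertices and the other $k-4$ vertices of $Y$ would leave at least $k-1$ odd components, contrary to Proposition~\ref{prop:basic}~i).
\end{cProof}

\begin{claim}\label{cl:clique}
If $w\notin Y$ is not exceptional, then $Y\setminus\N(w)$ is a clique.
\end{claim}
\begin{cProof}
Let $w$ lie in the part $D$, and suppose that $\{w,y,y'\}$ is an independent triple with $y,y'\in Y$. The graph $G\setminus\{w,y,y'\}$ has no perfect matching and all parts are factor-critical. So the $k-2$ parts other than $D$ cannot be matched to distinct vertices of $Y\setminus\{y,y'\}$. By Hall's theorem some nonempty family $\mathcal U$ of these parts has a neighbourhood $Y'\subseteq Y$ with $|Y'|\le|\mathcal U|+1$. By (\ref{eq:fc}) equality holds.

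Let $R$ be the set of vertices lying neither in $Y'$ nor in a member of $\mathcal U$. It consists of $k-1-|\mathcal U|$ parts, including $D$, and equally many vertices of $Y$. Hence $|R|$ is even. If $|R|\ge4$, Proposition~\ref{prop:basic}~ii) gives three independent edges between $R$ and $Y'$. Removing their ends and the other $|\mathcal U|-2$ vertices of $Y'$ leaves at least $|\mathcal U|+1$ odd components, which is impossible. So $R$ consists of $w$ and one vertex of $Y$ with no neighbour in any other part. Thus $w$ is exceptional.
\end{cProof}

\textit{Case 1: $k=3$.} Now $Y$ is independent and no vertex is exceptional. By Claim~\ref{cl:clique} every vertex outside $Y$ has at least two neighbours in $Y$. Let the parts $D_1$ and $D_2$ have $p$ and $q$ vertices, where $p\ge q$. We first show that
\begin{equation}\label{eq:edges}
|E(G)|\ge\binom p2+\binom q2+2(n-3)=\frac{n^2-9+(p-q)^2}{4}.
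\end{equation}
This is clear if both parts are complete. Suppose that $a$ and $b$ are nonadjacent vertices of a part $D_i$. Take a perfect matching $N$ of $D_i-a$, and let $bc\in N$. If the other part is large, replace $bc$ by an edge from $c$ to $Y$ and match the remaining two vertices of $Y$ into the other part, using Proposition~\ref{prop:basic}~ii). This isolates both $a$ and $b$, which is impossible.

Hence $i=1$ and $D_2$ is a single vertex $w$, adjacent to all of $Y$. For each edge $xx'\ne bc$ of $N$ the set $\{c,x,x'\}$ cannot be matched to $Y$, since this would again isolate $a$ and $b$. By Hall's theorem $c$, $x$, and $x'$ have the same two neighbours in $Y$. As $p\ge7$, it follows that two vertices of $Y$ have degree more than three and that the third has neighbourhood $\{a,b,w\}$. So $\{a,b\}$ is the only nonadjacent pair in $D_1$. The third edge at $w$ makes up for it, which proves (\ref{eq:edges}).

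Consider an embedding of $G$ attaining $\eps(G)$, with $f$ faces. Every vertex of $Y$ has neighbours in both parts. So at least two of its corners lie between an edge to $D_1$ and an edge to $D_2$, giving at least six such corners in total. A face with $l\ge1$ such corners has length at least $\max(4,2l)\ge3+l/2$. Therefore $2|E(G)|\ge3f+3$, and
$$\eps(G)=2-n+|E(G)|-f\ge3-n+\frac{|E(G)|}{3}\ge\frac{(n-7)^2+2(n-11)+(p-q)^2}{12}.$$
If $n=11$, the odd numbers $p$ and $q$ have sum $8$ and so differ. The desired strict inequality follows for all $n\ge11$.

\textit{Case 2: $k\ge4$ and some part $D$ is large.} A \emph{base} of a large part is a set of three vertices of $Y$ that can be matched into it. Bases exist by Proposition~\ref{prop:basic}~ii). Exchanging one edge shows that every neighbour of the part in $Y$ lies in one of its bases.

Suppose that $D'$ is another large part. Two different triples contain disjoint pairs, so by Claim~\ref{cl:four} all bases of $D$ and $D'$ equal one set $T$. Thus $D$ and $D'$ are components of $G\setminus T$. The remaining vertices of $G\setminus T$ form a nonempty set $R$ of even size. Matching one vertex of $T$ into $R$ and the other two into $D$ leaves at least three odd components, a contradiction. So $D$ is the only large part.

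Suppose that $D$ has more than three vertices, and let $T$ be a base of $D$. By Claim~\ref{cl:four}, every edge inside $Y$ has both ends in $T$, and there are no four independent edges between $D$ and $Y$. By K\"onig's theorem some set $Q$ of three vertices meets all edges between $D$ and $Y$. It meets the three edges matching $T$ into $D$, so $Q\cap Y\subseteq T$. For a vertex $w$ of $D$ outside $Q$ we have $\N(w)\cap Y\subseteq Q\cap Y$. Thus the clique $Y\setminus\N(w)$ contains the nonempty set $Y\setminus T$, whose vertices have no neighbours in $Y$. Therefore this clique is a single vertex $y$, and $k=4$ and $Q=T$. Now $y$ can be adjacent only to the two one-vertex parts, contrary to $3$-connectivity.

Hence $D$ has three vertices, $n=2k+1$, and $k\ge5$. Suppose that $yy'$ is an edge inside $Y$. By Claim~\ref{cl:four} the set $Y\setminus\{y,y'\}$ is independent, so by Claim~\ref{cl:clique} each vertex of $D$ has at least two neighbours in it. Two independent edges from $D$ to this set, together with $yy'$, contradict Claim~\ref{cl:four}. So $Y$ is independent, and each of the $k+1$ vertices outside $Y$ has at least $k-1$ neighbours in $Y$. Applying (\ref{eq:euler}) to the bipartite graph formed by these edges, we get
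$$\eps(G)\ge\frac{k^2-1}{2}-2k+1>\frac{(k-3)^2}{3}=\frac{(n-7)^2}{12}.$$

\textit{Case 3: no part is large.} The set $W=V(G)\setminus Y$ is independent, $n=2k-1$, and $k\ge6$. By Claim~\ref{cl:four} there are no two independent edges inside $Y$. So the edges inside $Y$ form a triangle or are all incident with one vertex $y_0\in Y$. If they form a triangle, then $W$ is a frame with at least five vertices and a large part, and Case 2 applies to $W$.

Otherwise only $y_0$ can have two neighbours in $Y$, so at most one vertex is exceptional. By Claim~\ref{cl:clique}, every other vertex of $W$ has at least $k-2$ neighbours in the independent set $Y\setminus\{y_0\}$. If no vertex is exceptional, delete $y_0$. If $w_0$ is exceptional, contract the edge $y_0w_0$; the new vertex has at least three neighbours, all in $Y\setminus\{y_0\}$. Either way we obtain a bipartite minor with $2k-2$ vertices and at least $(k-2)^2+3$ edges. By (\ref{eq:euler}),
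\[
\eps(G)\ge\frac{(k-4)^2-1}{2}>\frac{(k-4)^2}{3}=\frac{(n-7)^2}{12}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:alpha2}
If $G$ has odd order $n\ge11$ and no three independent vertices, then $\eps(G)\ge(n-7)^2/12$. If $n\ge17$ and equality holds, then $G$ contains disjoint copies of $K_{(n-1)/2}$ and $K_{(n+1)/2}$.
\end{lem}
\begin{proof}
First let $V(G)$ be partitioned into cliques of sizes $p\ge q$. If $q\le2$, then $\eps(G)\ge(n-5)(n-6)/6>(n-7)^2/12$. Otherwise Proposition~\ref{prop:contract} gives
$$\eps(G)\ge\frac{(p-3)(p-4)+(q-3)(q-4)}{6}=\frac{(n-7)^2+(p-q)^2-1}{12},$$
which proves both assertions.

If there is no such partition, the complement of $G$ is triangle-free and not bipartite. By \cite{erdos} we have $|E(G)|\ge(n^2-5)/4$, so (\ref{eq:euler}) gives $\eps(G)\ge((n-7)^2+2(n-15))/12$. This suffices for $n\ge15$ and is strict for $n\ge17$. For $n=13$ it gives $\eps(G)\ge3$ by integrality, as required.

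For $n=11$ we must show that $G$ does not embed in the projective plane. Suppose that it does. As $G$ is not $5$-colourable, it contains $K_6$ by \cite{AH}. This $K_6$ has ten triangular faces. Each of them shares an edge with three others and just a vertex with six more, so any two faces meet. The five remaining vertices of $G$ do not form a clique, so two of them, $a$ and $b$, are nonadjacent. The faces containing $a$ and $b$ together miss some vertex of the $K_6$. This vertex forms an independent triple with $a$ and $b$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:exact}
Let $S$ be a surface of Euler genus $\eps$.\\
i) $m_2(S)$ is the largest odd integer not exceeding $8+\sqrt{16\eps+1}$.\\
ii) $m_3(S_0)=9$, and $m_3(S_g)=5+\sqrt{24g}$ if $g=6(2j+1)^2$ for an integer $j\ge0$. For every other surface, $m_3(S)$ is the largest odd integer not exceeding $7+\sqrt{12\eps}$.
\end{theorem}
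\begin{proof}
Note that $7+\sqrt{24g}$ is an integer congruent to $19$ modulo $24$ exactly when $g=6(2j+1)^2$. Hence all the lower bounds follow from Lemmas~\ref{lem:low2} and~\ref{lem:low3}.

All the stated values are at least $9$. So let $G$ be a $2$-connected factor-critical equimatchable graph embedded in $S$, of odd order $n\ge11$. If $G$ is $3$-connected, Lemmas~\ref{lem:triple} and~\ref{lem:alpha2} give $(n-7)^2\le12\eps$. This inequality, or Lemma~\ref{lem:cut} if $G$ has a $2$-cut, implies $(n-8)^2-1=(n-7)(n-9)\le16\eps$.

It remains to exclude a $3$-connected $G$ with $n=7+\sqrt{24g}$ when $S=S_g$ and $g=6(2j+1)^2$. Such a graph has $n\ge19$ and $\eps(G)=(n-7)^2/12$. By Lemmas~\ref{lem:triple} and~\ref{lem:alpha2} it contains disjoint copies of $K_{(n-1)/2}$ and $K_{(n+1)/2}$. Proposition~\ref{prop:contract} and (\ref{eq:exception}) then give $\gamma(G)\ge g+1$, a contradiction.
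\end{proof}

For general $d$ and large genus, Corollary~\ref{cor:main} determines the maximum size up to an absolute constant factor.

\begin{theorem}\label{thm:general}
Let $d\ge1$ and let $S$ have Euler genus $\eps$. A $(d+1)$-connected graph $G$ with $\rho(G)\le d$ embeddable in $S$ has at most $\sqrt{60d\eps}+36d$ vertices. For fixed $d$ and large $\eps$ there are such graphs with $\sqrt{6(d+1)\eps}-O(1)$ vertices.
\end{theorem}
\begin{proof}
Let $M$ be a maximal matching with $\nu$ edges, missing the set $U$. Form $G^*$ from $G\setminus U$ by contracting the edges of $M$. An independent set of $G^*$ corresponds to an induced matching $M_0\subseteq M$ of $G$. Let $J$ be a maximal matching between $U$ and $V(M_0)$. It covers both ends of at most $d/2$ edges of $M_0$. Each other edge of $M_0$ gives its own component when the vertices of $(M\setminus M_0)\cup J$ are removed. Thus $|M_0|\le5d/2$ by Corollary~\ref{cor:main}. Tur\'an's theorem and (\ref{eq:euler}) yield
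$$\frac{\nu^2}{5d}-\frac\nu2\le|E(G^*)|\le3\nu+3\eps.$$
Hence $\nu\le\sqrt{15d\eps}+35d/2$, and the bound follows from $|V(G)|\le2\nu+d$.

For the construction take $d+1$ cliques, each of order $p$ or $p+1$, whose total order has the parity of $d$. Arrange them in a row and join consecutive ones by $d+1$ independent edges. For $p>d$ this graph is $(d+1)$-connected. Its independence number is at most $d+1$, so $\rho\le d$ by parity. Using a handle for each joining edge, we see that its orientable genus is at most $(d+1)p^2/12+O(1)$. It therefore embeds in $S$ for some $p=\sqrt{6\eps/(d+1)}-O(1)$.
\end{proof}

We finish with bipartite graphs. A $3$-connected bipartite equimatchable graph is not planar \cite{KPS} and has no genus embedding of face-width at least three \cite{KP}. Eiben and Kotrb\v{c}\'ik \cite{EK} asked whether infinitely many such graphs embed in a given surface with face-width at most two. By the results just quoted and the next theorem, the answer is positive for every surface except the sphere.

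\begin{theorem}
For every positive integer $g$ there are infinitely many $3$-connected bipartite equimatchable graphs of orientable genus $g$, and infinitely many of nonorientable genus $g$.
\end{theorem}
\begin{proof}
For $m\ge4$ let $G_m$ have a vertex $z$ and vertices $u_i,x_i,x_i'$ for $i\in\mathbb Z_m$, with both $x_i$ and $x_i'$ joined to $u_i$, $u_{i+1}$, and $z$. This graph is bipartite with one side $U=\{z,u_1,\dots,u_m\}$. It is $3$-connected, since $G_m-z$ is $2$-connected and deleting two vertices other than $z$ leaves every vertex within distance two of $z$.

Each vertex $u\in U$ is adjacent to $x_{i-1},x_{i-1}',x_i,x_i'$ for some $i$, and these four vertices have only three neighbours besides $u$. So every maximal matching covers $U$, and $G_m$ is equimatchable.

Draw the ring of $4$-cycles $G_m-z$ along an annulus or a M\"obius band, with all $x_i$ and $x_i'$ on the boundary. The band lies in the torus, respectively the projective plane, with an annulus or a disc as its complement. Placing $z$ in the complement gives embeddings of $G_m$ in both surfaces.

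Now add, one at a time, new vertices with the same neighbours as $x_1$. The graph remains bipartite and $3$-connected, and the argument above still shows that it is equimatchable. Each new vertex can be drawn beside $x_1$ with one crossing, which is removed by a handle or a crosscap. So each genus grows by at most one in each step. Both tend to infinity, because the graphs contain $K_{3,t}$ with $t$ growing. Hence both take the value $g$, for every $m$.
\end{proof}

Theorem~\ref{thm:exact} gives the best constant in Theorem~\ref{thm:general} for $d=1$. We have not determined it for any larger $d$.

\begin{problem}
For fixed $d\ge2$, find asymptotically the maximum number of vertices of a $(d+1)$-connected graph with $\rho\le d$ embeddable in a surface of Euler genus $\eps$.
\end{problem}

\end{document}
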